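\pdfoutput=1
\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\title{Exact D-terms of vector and axial-vector mesons in V-QCD and their Regge behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive exact expressions for the D-terms of the $\rho$ and $a_1$ mesons and of all their radial excitations in V-QCD, with full flavor backreaction. So far these D-terms were known only for the two ground states, from a numerical extrapolation. We solve the coupled metric, dilaton and tachyon fluctuations by quadratures to all orders in the momentum transfer, and write each gravitational form factor as an expectation value with no singular terms. For highly excited states of mass $m$ we show that the D-term obeys the Regge law $\D_0(0)/m^2 \to -\frac{4}{3}\Delta$, where $\Delta$ is an explicit integral over the background and is the same for both towers. In the same limit $E(0) \to \frac{1}{3}$, whatever the values of the fitted parameters. The slope $\Delta$ is the sum of a term that is positive by the null energy condition and a glue--flavor mixing term. In the probe limit the mixing term vanishes, so all sufficiently excited states have negative D-terms, and the slope is fixed by the scalar and tensor glueball masses, $\Delta = \sum_i (m_{0^{++},i}^{-2} - m_{2^{++},i}^{-2}) > 0$.}

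\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Among the forward values of the gravitational form factors (GFFs) of a hadron, the D-term is the one that characterizes the internal stresses~\cite{Polyakov:2002yz,Polyakov:2018zvc}. Poincar\'e symmetry does not fix it. It is negative in most models of hadrons, but stability alone does not require this, and the origin of the sign is still being studied~\cite{Freese:2026}. A spin-1 hadron has six GFFs, $A_0$, $A_1$, $J$, $E$, $D_0$ and $D_1$, and its D-term is~\cite{Polyakov:2019lbq}
\begin{equation}
    \label{eq:Dtermdef}
    \D_0(0) = -D_0(0) + \frac{4}{3}E(0) \ .
\end{equation}

The GFFs of the $\rho$ meson have been studied, among other approaches, in quark models~\cite{Freese:2019bhb,Sun:2020wfo}, in dilaton effective theory~\cite{Stegeman:2025tdl} and in the hard-wall model~\cite{Abidin:2008ku}. Our starting point is the recent computation by Hippel\"ainen~\cite{Hippelainen:2026rho} of all six GFFs of $\rho$ and $a_1$ in V-QCD~\cite{Jarvinen:2011qe}, which accompanies related work on the pion~\cite{Hippelainen:2026pion} and the proton~\cite{Hippelainen:2026izm}. That work shows that the apparent poles at zero momentum transfer cancel, and gives $E(0)$ in closed form. The finite parts $D_0(0)$ and $D_1(0)$ are not determined analytically. They are extracted from quadratic fits to numerical solutions of the coupled fluctuation equations, which gives the D-terms $-2.98$ for $\rho$ and $-7.43$ for $a_1$.

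That holographic D-terms arise from a difference between scalar and tensor glueball exchange was recognized in~\cite{Mamo:2022eui,Fujita:2022jus}. The closest analytic result we know of is due to Mamo~\cite{Mamo:2026}. For glueballs in a model with one active scalar, he integrates the two decoupled propagators to first order in the momentum transfer, and obtains $D(0)$ within a phenomenological prescription that keeps the couplings leading in the target mass. D-terms of highly excited states have been studied for $Q$-balls~\cite{Mai:2012cx} and in the bag model~\cite{Neubelt:2019sou}, and in both they behave as $-m^{8/3}$.

In this work we solve the forward limit of V-QCD exactly, for every state of the vector and axial-vector towers and with the complete vertices. The main obstacle is the mixing of the metric, the dilaton and the tachyon. We overcome it by using a second solution at zero momentum, obtained by varying the quark mass of the background. Together with the constant solution, it reduces the coupled system to quadratures. The resulting formula~\eqref{eq:Dexact} for the D-term involves no extrapolation and no boundary-value problem for the scalar fluctuations.

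The exact formula gives access to arbitrarily high excitations. As the radial excitation number tends to infinity, we find
\begin{equation}
    \label{eq:introregge}
    \frac{\D_0(0)}{m^2} \to -\frac{4}{3}\Delta \ , \qquad E(0) \to \frac{1}{3} \ ,
\end{equation}
with one constant $\Delta$ for both towers, and we also find the limit of $D_1(0)/m^2$. We write $\Delta = \Delta_+ + \Delta_\text{mix}$ and show that $\Delta_+ > 0$ follows from the null energy condition. In the probe limit $\Delta_\text{mix} = 0$, and $\Delta$ equals a sum over glueball masses. We do not determine the sign of $\Delta_\text{mix}$ at finite backreaction, and we do not evaluate our integrals numerically.

Section~\ref{sec:model} fixes the model and our assumptions. In Section~\ref{sec:GFFs} we bring the form factors to a regular form and solve for the propagators. Section~\ref{sec:results} contains the exact D-terms, the Regge law and the analysis of its sign, and Section~\ref{sec:conclusions} our conclusions. Appendices~\ref{app:scalar}--\ref{app:sumrule} supply the details on the scalar equations, the asymptotics, the highly excited states and the glueball sum rule.

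\section{Holographic model}
\label{sec:model}

We follow the conventions of~\cite{Hippelainen:2026rho}. The signature is mostly plus, the boundary is at $z = 0$, and primes are $z$-derivatives.

\subsection{Background}
\label{subsec:background}

The metric, the dilaton $\Phi = \log\lambda$ and the tachyon $\tau$ are governed by~\cite{Jarvinen:2011qe}
\begin{equation}
    \label{eq:action}
    S = M^3 N_c^2 \int \dd^5x \sqrt{-g}\left[\mathcal{R} - \frac{4}{3}(\pd\Phi)^2 + V_g(\Phi) - xV_f(\Phi,\tau)\sqrt{1 + \kappa(\Phi)(\pd\tau)^2}\right] ,
\end{equation}
where $x = N_f/N_c$. A further potential $w(\Phi)$ multiplies the flavor field strengths. For a background $\dd s^2 = e^{2A(z)}(\eta_{\mu\nu}\dd x^\mu \dd x^\nu + \dd z^2)$ we define
\begin{equation}
    \label{eq:definitions}
    \begin{gathered}
        G^2 = 1 + e^{-2A}\kappa\tau'^2 \ , \qquad v^2 = 1 - G^{-2} \ , \qquad \theta_\Phi = \frac{4\Phi'^2}{9A'^2} \ , \qquad \theta_\tau = \frac{xV_f\kappa\tau'^2}{6GA'^2} \ , \\
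        (\ell_V, \ell_\kappa, \ell_w) = \frac{\Phi'}{A'}\,\pd_\Phi(\log V_f, \log\kappa, \log w) \ .
    \end{gathered}
\end{equation}
The Einstein equations give
\begin{equation}
    \label{eq:NEC}
    \theta \equiv \theta_\Phi + \theta_\tau = 1 - \frac{A''}{A'^2} \ ,
\end{equation}
and the positivity of $\theta$ is the null energy condition. We will often need the two positive functions
\begin{equation}
    \label{eq:XY}
    X(z) = e^{-3A}\int_z^\infty \dd z'\, e^{3A}\theta \ , \qquad Y(z) = 2e^{-3A}\int_z^\infty \dd z'\, e^{3A} \ .
\end{equation}
By~\eqref{eq:NEC}, $(e^{3A}/A')' = (2+\theta)e^{3A}$, and therefore
\begin{equation}
    \label{eq:XYrelations}
    X + Y = -\frac{1}{A'} \ , \qquad X' + 3A'X = -\theta \ , \qquad Y' + 3A'Y = -2 \ .
\end{equation}

We work in the chirally broken vacuum with quark mass $m_q \neq 0$, in which $A' < 0$, $\Phi' > 0$ and $\tau' > 0$. Near the boundary $A' \simeq -1/z$, while $\Phi' \sim 1/z$ and $\tau \sim m_q z$ up to logarithms. At large $\lambda$ the potentials of~\cite{Amorim:2021gat}, which are those used in~\cite{Hippelainen:2026rho}, behave as
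\begin{equation}
    \label{eq:IRpotentials}
    \begin{gathered}
        V_g \propto \lambda^{4/3}\sqrt{\log\lambda} \ , \qquad V_f \propto \lambda^2(1 + \widetilde{a}_1\tau^2)e^{-\widetilde{a}_2\tau^2} \ , \\
        \kappa \propto \lambda^{-4/3}\sqrt{\log\lambda} \ , \qquad w \propto \lambda^{-4/3}\log\lambda \ ,
    \end{gathered}
\end{equation}
with relative corrections of order $1/\log\lambda$. The regular backgrounds then have the IR expansion~\cite{Gursoy:2007er,Arean:2013tja,Amorim:2021gat}
\begin{equation}
    \label{eq:IRbackground}
    \begin{gathered}
        A = -\frac{z^2}{R^2} + \frac{1}{2}\log z + \text{const} + O(z^{-2}) \ , \qquad \Phi = \frac{3z^2}{2R^2} + \text{const} + O(z^{-2}) \ , \\
        \tau = \tau_0 z^{\tau_c}\left(1 + O(z^{-2})\right) .
    \end{gathered}
\end{equation}
They form a family labeled by the scale $R$ and by $\tau_0$, which determines the quark mass. We require $\tau_c > 1$, and the fit of~\cite{Amorim:2021gat} has $\tau_c \approx 1.956$. As usual, the UV and IR expansions are differentiated term by term.

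We assume that the vacuum is stable, in the sense that all flavor-singlet scalar states have positive squared mass. A state with non-positive squared mass would put a pole of the scalar propagators at vanishing or spacelike momentum transfer. No other property of the fitted potentials is used.

\subsection{Gravity fluctuations}
\label{subsec:fluctuations}

After using the diffeomorphisms along the boundary directions, the relevant fluctuations are $\Phi \to \Phi + \chi$, $\tau \to \tau + s$ and
\begin{equation}
    \dd s^2 = e^{2A}\left[(1+2\phi)\dd z^2 + 2\pd_\mu W \dd z\, \dd x^\mu + \left((1+2\psi)\eta_{\mu\nu} + 2h^{TT}_{\mu\nu}\right)\dd x^\mu \dd x^\nu\right] .
\end{equation}
We consider plane waves with $t = -q^2$ and use the same symbols for their radial profiles. The tensor profile $h$ satisfies $(e^{3A}h')' = -te^{3A}h$. The scalar sector is described by the invariants
\begin{equation}
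    \zeta = \psi - \frac{A'}{\Phi'}\chi \ , \qquad \varsigma = \psi - \frac{A'}{\tau'}s \ , \qquad \F = \frac{\psi}{A'} - W \ , \qquad \delta \equiv \varsigma - \zeta \ .
\end{equation}
The $(\mu z)$ Einstein equation is
\begin{equation}
    \label{eq:momentumconstraint}
    \mathcal{C} \equiv \psi' - A'\phi + \frac{4}{9}\Phi'\chi + \frac{xV_f\kappa\tau'}{6G}s = 0 \ .
\end{equation}
Once it is used to eliminate $\phi$, the $(\mu\nu)$ and $(zz)$ equations become (eqs.~(2.15) and~(2.16) of~\cite{Hippelainen:2026pion})
\begin{equation}
    \label{eq:conjugate}
    (e^{3A}\F)' = e^{3A}(\theta_\Phi\zeta + \theta_\tau\varsigma) \ , \qquad -te^{3A}\F = p \equiv k_\Phi\zeta' + k_\tau\varsigma' - e^{3A}\beta\delta \ ,
\end{equation}
respectively, where
\begin{equation}
    \begin{gathered}
        k_\Phi = e^{3A}\theta_\Phi \ , \qquad k_\tau = e^{3A}\theta_\tau/G^2 \ , \qquad k = k_\Phi + k_\tau \ , \\
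        \beta = A'\theta_\tau\left[v^2\theta_\Phi + \ell_V + \left(1 - \tfrac{1}{2}v^2\right)\ell_\kappa\right] .
    \end{gathered}
\end{equation}
Adding the tachyon equation (Appendix~\ref{subapp:tachyon}), we can write the coupled system of~\cite{Arean:2013tja} in the self-adjoint form
\begin{equation}
    \label{eq:system}
    p' = -te^{3A}(\theta_\Phi\zeta + \theta_\tau\varsigma) \ , \qquad (k_\tau\varsigma')' + e^{3A}\beta\zeta' - \mu\delta = -te^{3A}\theta_\tau\varsigma \ .
\end{equation}
Here $\mu(z)$ is a function of the background whose form we will not need. The bulk-to-boundary propagators are the IR-regular solutions, growing at most as powers of $z$, with $\zeta = \varsigma = h = 1$ at $z = 0$~\cite{Hippelainen:2026rho}. At $t = 0$ all three equal one for every $z$.

\subsection{Vector and axial-vector towers}
\label{subsec:towers}

A meson of mass $m$ has a normalizable profile $u$ that satisfies~\cite{Arean:2013tja}
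\begin{equation}
    \label{eq:mode}
    \begin{gathered}
        (b_2u')' + m^2b_1u - 4c_1u = 0 \ , \qquad \int \dd z\, b_1u^2 = 1 \ , \\
        b_1 = V_fe^AGw^2 \ , \qquad b_2 = b_1/G^2 \ , \qquad c_1 = V_fe^{3A}G\kappa\tau^2 \ .
    \end{gathered}
\end{equation}
This describes the axial-vector tower, and the vector tower is obtained by dropping $c_1$ here and below. The state need not be the lowest one. For a function $F(z)$ we define
\begin{equation}
    \av{F} = \int \dd z\, b_1u^2F \ , \qquad \nabla F = \frac{(b_2F)'}{b_1} \ ,
\end{equation}
and $\nabla F'$ stands for $\nabla(F')$. The mode equation implies $(b_2uu')' = b_2u'^2 + 4c_1u^2 - m^2b_1u^2$, so integration by parts gives
\begin{equation}
    \label{eq:parts}
    \int \dd z\, Fb_2uu' = -\frac{1}{2}\av{\nabla F} \ , \qquad \int \dd z\, Fb_2u'^2 = \av{\left(m^2 - \frac{4c_1}{b_1}\right)F + \frac{1}{2}\nabla F'} \ .
\end{equation}
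For the functions that occur below there are no boundary terms, because $u \sim z^2$ in the UV and $V_f$ suppresses all powers of $z$ in the IR.

\section{Gravitational form factors}
\label{sec:GFFs}

We take the cubic vertices from~\cite{Hippelainen:2026rho} and restate them in Section~\ref{subsec:vertices}. In Section~\ref{subsec:regular} we rearrange them so that the poles at $t = 0$ cancel pointwise in $z$. In Section~\ref{subsec:quadratures} we solve for the propagators.

\subsection{Matrix element and vertices}
\label{subsec:vertices}

Let the incoming and outgoing mesons have momenta $p_1$, $p_2$ and polarizations $\epsilon_1$, $\epsilon_2$. We set $q = p_2 - p_1$, $P = (p_1+p_2)/2$, $\epsilon_{12} = \epsilon_1\cdot\epsilon_2^*$, $\epsilon_{1q} = q\cdot\epsilon_1$ and $\epsilon_{2q} = q\cdot\epsilon_2^*$. With $a^{\{\mu}b^{\nu\}} = a^\mu b^\nu + a^\nu b^\mu$ and flavor indices suppressed, the form factors are defined by~\cite{Polyakov:2019lbq}
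\begin{equation}
    \begin{split}
        \langle p_2|T^{\mu\nu}|p_1\rangle &= 2P^\mu P^\nu\left[\epsilon_{12}A_0 - \frac{\epsilon_{1q}\epsilon_{2q}}{4m^2}A_1\right] - \left[\epsilon_{1q}P^{\{\mu}\epsilon_2^{*\nu\}} - \epsilon_{2q}P^{\{\mu}\epsilon_1^{\nu\}}\right]J \\
        &\quad - \frac{1}{2}(q^\mu q^\nu - q^2\eta^{\mu\nu})\left[\epsilon_{12}D_0 + \frac{\epsilon_{1q}\epsilon_{2q}}{4m^2}D_1\right] \\
        &\quad + \frac{1}{2}\left[\epsilon_{2q}\epsilon_1^{\{\mu}q^{\nu\}} + \epsilon_{1q}\epsilon_2^{*\{\mu}q^{\nu\}} - q^2\epsilon_1^{\{\mu}\epsilon_2^{*\nu\}} - 2\eta^{\mu\nu}\epsilon_{1q}\epsilon_{2q}\right]E \ .
    \end{split}
\end{equation}
The tensor vertex gives (Section~3.5 of~\cite{Hippelainen:2026rho})
\begin{equation}
    \label{eq:tensorFFs}
    A_0 = J = \av{h} \ , \qquad A_1 = 0 \ , \qquad E = A_0 + \frac{2}{t}\int \dd z\, h\left(b_2u'^2 + 4c_1u^2 - m^2b_1u^2\right) ,
\end{equation}
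so that $D_0$ and $D_1$ are determined by the trace,
\begin{equation}
    \label{eq:trace}
    \langle p_2|T^\mu{}_\mu|p_1\rangle = \epsilon_{12}\left[\left(\frac{t}{2} - 2m^2\right)A_0 - \frac{3t}{2}D_0 + tE\right] + \epsilon_{1q}\epsilon_{2q}\left[2(A_0 - E) - \frac{3t}{8m^2}D_1\right] .
\end{equation}

The scalar vertex is given in an arbitrary gauge in Appendix~B.3 of~\cite{Hippelainen:2026rho}, and is shown to be gauge invariant in Appendix~B.4. We evaluate it in the gauge $s = 0$, where
\begin{equation}
    \label{eq:gauge}
    \psi = \varsigma \ , \qquad \chi = \frac{\Phi'}{A'}\delta \ , \qquad \phi = \frac{\varsigma'}{A'} + \theta_\Phi\delta \ , \qquad W = \frac{\varsigma}{A'} - \F \ .
\end{equation}
The mesons propagate in the metric $g_{MN} + \kappa\pd_M\tau\pd_N\tau$. Its $zz$ component is $e^{2A}G^2(1+2\nu)$, with
\begin{equation}
    \label{eq:nu}
    \nu = \frac{\phi}{G^2} + \frac{v^2\ell_\kappa}{2}\delta = \frac{\varsigma'}{G^2A'} + \left(\frac{\theta_\Phi}{G^2} + \frac{v^2\ell_\kappa}{2}\right)\delta \ .
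\end{equation}
In terms of $\epsilon_t = \frac{t}{2}\epsilon_{12} + \epsilon_{1q}\epsilon_{2q}$, the scalar vertex gives
\begin{equation}
    \label{eq:scalarvertex}
    \begin{split}
        \langle p_2|T^\mu{}_\mu|p_1\rangle = -\int \dd z\Big\{&\left[\nu + (\ell_V + 2\ell_w)\delta\right]b_1u^2(\epsilon_t - m^2\epsilon_{12}) \\
        &+ \left[2\varsigma - \nu + (\ell_V + 2\ell_w)\delta\right]b_2u'^2\epsilon_{12} \\
        &+ \left[2\varsigma + \nu + (\ell_V + \ell_\kappa)\delta\right]4c_1u^2\epsilon_{12} + 2Wb_2uu'\epsilon_t\Big\} \ .
    \end{split}
\end{equation}
The three square brackets are the relative variations of $b_1$, $b_2$ and $c_1$, and the last term comes from the $(\mu z)$ component of the metric.

\subsection{A regular representation}
\label{subsec:regular}

The tensor equation integrates to $h' = t\eta$, where
\begin{equation}
    \eta = e^{-3A}\int_z^\infty \dd z'\, e^{3A}h \ .
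\end{equation}
Applying~\eqref{eq:parts} to~\eqref{eq:tensorFFs} then gives $E = A_0 + \av{\nabla\eta}$. For the scalar channel we introduce four kernels,
\begin{equation}
    \label{eq:kernels}
    \begin{aligned}
        f &= \varsigma - h - \nu \ , & g &= 2(\varsigma - h) - \nu + (\ell_V + 2\ell_w)\delta \ , \\
        r &= 2\nu + (\ell_\kappa - 2\ell_w)\delta \ , \qquad & d &= \frac{\widetilde{\phi}}{G^2} - \nabla U + 2v^2(\ell_w - 2)\delta \ ,
    \end{aligned}
\end{equation}
where
\begin{equation}
    \label{eq:U}
    \widetilde{\phi} = \frac{\zeta'}{A'} - \theta_\tau\delta \ , \qquad U = -e^{-3A}\int_z^\infty \dd z'\, e^{3A}\left[\widetilde{\phi} + 2(\zeta - h)\right] .
\end{equation}
The kernels are linear in the propagators and do not depend on the meson. Since $\zeta = \varsigma = h = 1$ at $t = 0$, each of them vanishes identically there.

By~\eqref{eq:parts}, the right-hand side of~\eqref{eq:scalarvertex} is $-\mathcal{M}\epsilon_{12} - \mathcal{S}\epsilon_t$, with
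\begin{equation}
    \begin{split}
        \mathcal{M} &= \av{2m^2(f + h) + \frac{1}{2}\nabla(g + 2h)' + \frac{4c_1}{b_1}r} \\
        &= \av{2m^2f + \frac{1}{2}\nabla g' + \frac{4c_1}{b_1}r} + 2m^2A_0 + t(E - A_0) \ , \\
        \mathcal{S} &= \av{\nu + (\ell_V + 2\ell_w)\delta - \nabla W} = \av{d} + 2(E - A_0) \ .
    \end{split}
\end{equation}
The last equality uses the identity
\begin{equation}
    \label{eq:didentity}
    \nu + (\ell_V + 2\ell_w)\delta - \nabla(W + 2\eta) = d \ ,
\end{equation}
which we derive in Appendix~\ref{subapp:d}. Matching to~\eqref{eq:trace}, we obtain for all $t \leq 0$
\begin{equation}
    \label{eq:regularFFs}
    \begin{gathered}
        E = A_0 + \av{\nabla\eta} \ , \qquad D_1 = \frac{8m^2}{3}\av{\frac{d}{t}} \ , \\
        D_0 = 2E - A_0 + \frac{1}{3}\av{d + 4m^2\frac{f}{t} + \nabla\frac{g'}{t} + \frac{8c_1}{b_1}\frac{r}{t}} \ .
    \end{gathered}
\end{equation}
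Every term is separately finite at $t = 0$. The double pole of $D_1$ in the representation of~\cite{Hippelainen:2026rho} no longer appears, so all forward values require the propagators only to first order in $t$.

\subsection{The propagators by quadratures}
\label{subsec:quadratures}

At $t = 0$ the system~\eqref{eq:system} has two IR-regular solutions. One is $\zeta = \varsigma = 1$. We obtain the other by applying $\tau_0\,\pd/\pd\tau_0$ to the background at fixed $R$,
\begin{equation}
    \label{eq:zeromode}
    \zeta_* = \tau_0\left(\frac{\pd A}{\pd\tau_0} - \frac{A'}{\Phi'}\frac{\pd\Phi}{\pd\tau_0}\right) , \qquad \varsigma_* = \tau_0\left(\frac{\pd A}{\pd\tau_0} - \frac{A'}{\tau'}\frac{\pd\tau}{\pd\tau_0}\right) , \qquad \delta_* = \varsigma_* - \zeta_* \ .
\end{equation}
In Appendix~\ref{subapp:zeromode} we show that this solves~\eqref{eq:system} with $p_* = 0$, and that stability implies $\delta_* \neq 0$ for all $z \geq 0$. We can therefore use variation of constants and write the propagator at any $t$ as
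\begin{equation}
    \label{eq:variation}
    \zeta = \alpha + \gamma\zeta_* \ , \qquad \varsigma = \alpha + \gamma\varsigma_* \ , \qquad \alpha|_{z=0} = 1 \ , \qquad \gamma|_{z=0} = 0 \ .
\end{equation}
The functions $\alpha$ and $\gamma$ describe a $z$-dependent change of the scale and of $\log\tau_0$.

Consider the Wronskian
\begin{equation}
    \omega = \zeta_*p + k_\tau(\delta_*\varsigma' - \delta\varsigma_*') \ .
\end{equation}
We differentiate it with~\eqref{eq:system}. The terms with $\mu$ cancel, and
\begin{equation}
    \omega' = -te^{3A}(\theta_\Phi\zeta_*\zeta + \theta_\tau\varsigma_*\varsigma) + \left[\zeta_*'p + k_\tau(\delta_*'\varsigma' - \delta'\varsigma_*') - e^{3A}\beta(\delta_*\zeta' - \delta\zeta_*')\right] .
\end{equation}
By the definition of $p$, the square bracket equals $\zeta'p_* = 0$. Since $p$ and $\omega$ vanish in the IR for regular solutions,
\begin{equation}
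    \label{eq:pomega}
    p = t\int_z^\infty \dd z'\, e^{3A}(\theta_\Phi\zeta + \theta_\tau\varsigma) \ , \qquad \omega = t\int_z^\infty \dd z'\, e^{3A}(\theta_\Phi\zeta_*\zeta + \theta_\tau\varsigma_*\varsigma) \ .
\end{equation}
On the other hand, inserting~\eqref{eq:variation} into the definitions gives $p = k(\alpha' + \bar{\zeta}\gamma')$ and $\omega = \zeta_*p + k_\tau\delta_*(\alpha' + \varsigma_*\gamma')$, where $\bar{\zeta} = (k_\Phi\zeta_* + k_\tau\varsigma_*)/k$. Solving for the derivatives,
\begin{equation}
    \label{eq:alphagamma}
    \gamma' = \frac{k\,(\omega - \bar{\zeta}p)}{k_\Phi k_\tau\delta_*^2} \ , \qquad \alpha' = \frac{p}{k} - \bar{\zeta}\gamma' \ .
\end{equation}
Because of the factors of $t$ in~\eqref{eq:pomega}, these equations give each order of the Taylor series in $t$ as a double integral of the previous order. The same is true of $h' = t\eta$. With~\eqref{eq:regularFFs}, all Taylor coefficients of all six form factors are thus reduced to quadratures.

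We denote $\pd_t$ at $t = 0$ by a dot. The first iteration, starting from $\zeta = \varsigma = h = 1$, gives
\begin{equation}
    \label{eq:firstorder}
    \begin{gathered}
        \dot{h} = \frac{1}{2}\int_0^z \dd z'\, Y \ , \qquad \dot{\zeta} = \dot{\gamma}\zeta_* + \int_0^z \dd z'\left(\frac{e^{3A}X}{k} - \bar{\zeta}\dot{\gamma}'\right) , \qquad \dot{\delta} = \dot{\gamma}\delta_* \ , \\
        \dot{\gamma} = \int_0^z \dd z'\, \frac{k\,\Omega}{k_\Phi k_\tau\delta_*^2} \ , \qquad \Omega = \int_z^\infty \dd z'\, e^{3A}(\theta_\Phi\zeta_* + \theta_\tau\varsigma_*) - e^{3A}X\bar{\zeta} \ .
    \end{gathered}
\end{equation}
These integrals converge, as we check in Appendix~\ref{app:asymptotics}.

\section{Results}
\label{sec:results}

\subsection{Exact D-terms and mass radii}
\label{subsec:exact}

Let $\dot{f}$, $\dot{g}$, $\dot{r}$ and $\dot{d}$ be the kernels~\eqref{eq:kernels} evaluated on~\eqref{eq:firstorder}, with $\dot{\varsigma} = \dot{\zeta} + \dot{\delta}$. At $t = 0$ we have $A_0 = 1$ and $\eta = Y/2$, so~\eqref{eq:regularFFs} reproduces the result $E(0) = 1 + \frac{1}{2}\av{\nabla Y}$ of~\cite{Hippelainen:2026rho}. The other two expressions in~\eqref{eq:regularFFs}, together with~\eqref{eq:Dtermdef}, give
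\begin{align}
    \label{eq:Dexact}
    \D_0(0) &= \frac{1}{3} - \frac{4m^2}{3}\big\langle\dot{f}\big\rangle - \frac{1}{3}\av{\nabla(Y + \dot{g}') + \frac{8c_1}{b_1}\dot{r}} \ , \\
    \label{eq:D1exact}
    D_1(0) &= \frac{8m^2}{3}\big\langle\dot{d}\big\rangle \ .
\end{align}
These formulas are exact in $x$ and $m_q$, and hold for every state of both towers. The constant $\frac{1}{3}$ is the D-term of a free Proca field~\cite{Polyakov:2019lbq}. The kernels are built from the background and its derivative with respect to $\tau_0$, and the state enters only through its mass and its density $b_1u^2$.

The mass radius follows as well. The monopole energy density in the Breit frame is proportional to the Fourier transform of $\mathcal{E}_0(t)/\sqrt{1 - t/4m^2}$, where $\mathcal{E}_0 = A_0 + t(3D_0 - 2E - A_0)/12m^2 + O(t^2)$~\cite{Polyakov:2019lbq,Hippelainen:2026rho}. The mean square radius is six times the slope of this function at $t = 0$,
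\begin{equation}
    \label{eq:radius}
    r_\text{mass}^2 = 6\big\langle\dot{h}\big\rangle + \frac{1 + 4E(0) - 6\D_0(0)}{4m^2} \ ,
\end{equation}
and all quantities on the right-hand side are now known in closed form.

\subsection{Regge behavior}
\label{subsec:regge}

We next let $m \to \infty$ along either tower, with the background fixed. Two ingredients are needed. The first is the IR behavior of the kernels. In Appendix~\ref{app:asymptotics} we show that the limits
\begin{equation}
    \label{eq:Deltadef}
    \Delta = \lim_{z\to\infty}(\dot{\zeta} - \dot{h}) \ , \qquad \gamma_\infty = \lim_{z\to\infty}\dot{\gamma}
\end{equation}
exist, and that as $z \to \infty$
\begin{equation}
    \label{eq:kernellimits}
    \begin{gathered}
        \nabla Y \to -\frac{4}{3} \ , \qquad \dot{f} \to \Delta \ , \qquad \dot{d} \to -\frac{4}{3}\Delta - \frac{2\gamma_\infty}{\tau_c} \ , \\
        \nabla\dot{g}' = O(z^2) \ , \qquad \frac{c_1}{b_1}\dot{r} = O(z^{2\tau_c - 2}) \ .
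    \end{gathered}
\end{equation}
The tachyon response $\dot{\delta}$ generically grows as $z^2$, and this growth cancels in $\dot{f}$, $\dot{r}$ and $\dot{d}$.

The second ingredient is that highly excited states spread into the IR. Let $F$ be continuous for $z > 0$ and at most logarithmically singular at the boundary. In Appendix~\ref{app:excited} we prove that, as $m \to \infty$,
\begin{equation}
    \label{eq:spreading}
    \av{F} \to F(\infty) \quad \text{if } F(\infty) \text{ exists} \ , \qquad \av{F} = o(m^2) \quad \text{if } F = o(z^{2\tau_c}) \text{ in the IR} \ .
\end{equation}

Since $\tau_c > 1$, the second statement shows that the last term of~\eqref{eq:Dexact} is $o(m^2)$. The first statement applies to $\nabla Y$, $\dot{f}$ and $\dot{d}$. We conclude that
\begin{equation}
    \label{eq:regge}
    \frac{\D_0(0)}{m^2} \to -\frac{4}{3}\Delta \ , \qquad E(0) \to \frac{1}{3} \ , \qquad \frac{D_1(0)}{m^2} \to -\frac{32}{9}\Delta - \frac{16\gamma_\infty}{3\tau_c} \ .
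\end{equation}
The squared masses grow linearly with the radial excitation number~\cite{Arean:2013tja}, so the D-terms also lie on an asymptotically linear trajectory.

None of the limits involves $c_1$, so they are the same for the vector and the axial-vector tower. The limit of $E(0)$ is fixed by the exponents in~\eqref{eq:IRpotentials} and contains no fitted parameter. The growth of the D-term is slower than the $m^{8/3}$ of $Q$-balls and bags~\cite{Mai:2012cx,Neubelt:2019sou}.

For comparison, the ground-state results of~\cite{Hippelainen:2026rho} are $E(0) = 0.517$ for $\rho$ and $0.430$ for $a_1$. With the masses $775.3$~MeV and $1233$~MeV of that work, its D-terms correspond to $\D_0(0)/m^2 = -4.96$~GeV$^{-2}$ and $-4.89$~GeV$^{-2}$. The two ratios are close, although the D-terms differ by a factor of $2.5$. Since~\eqref{eq:regge} is asymptotic, however, this should not be taken as a determination of $\Delta$.

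\subsection{Sign of the slope and a glueball sum rule}
\label{subsec:sign}

Since $\zeta_* \to 0$ in the IR, \eqref{eq:firstorder} and~\eqref{eq:Deltadef} give $\Delta = \Delta_+ + \Delta_\text{mix}$, with
\begin{equation}
    \label{eq:Deltasplit}
    \Delta_+ = \int_0^\infty \dd z\left(\frac{X}{\theta - v^2\theta_\tau} - \frac{Y}{2}\right) , \qquad \Delta_\text{mix} = -\int_0^\infty \dd z\, \frac{k\,\bar{\zeta}\,\Omega}{k_\Phi k_\tau\delta_*^2} \ ,
\end{equation}
where we used $k = e^{3A}(\theta - v^2\theta_\tau)$. The integrand of $\Delta_+$ is negative in the deep IR, where $\theta$ decreases towards one. Nevertheless the integral is positive.

To show this, let $L = \log(Y/2X)$. The relations~\eqref{eq:XYrelations} imply
\begin{equation}
    L' = \frac{\theta}{X} - \frac{2}{Y} \ , \qquad Y' = \frac{Y - 2X}{X + Y} \ .
\end{equation}
With the first relation we complete a square, and with the second we extract a total derivative,
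\begin{equation}
    \frac{X}{\theta} - \frac{Y}{2} = \frac{(2X - \theta Y)^2}{4\theta X} - \frac{Y^2}{4}L' = \frac{(2X - \theta Y)^2}{4\theta X} + \frac{Y(Y - 2X)}{2(X+Y)}L - \left(\frac{Y^2L}{4}\right)' .
\end{equation}
The total derivative does not contribute. In the UV, $Y \simeq z$ and $L$ grows more slowly than any power of $1/z$, and in the IR both $Y$ and $L$ tend to zero. Hence
\begin{equation}
    \label{eq:positivity}
    \Delta_+ = \int_0^\infty \dd z\left[\frac{(2X - \theta Y)^2}{4\theta X} + \frac{Y(Y - 2X)}{2(X+Y)}\log\frac{Y}{2X} + \frac{v^2\theta_\tau X}{\theta(\theta - v^2\theta_\tau)}\right] > 0 \ .
\end{equation}
All three terms are non-negative, the second because $Y - 2X$ and $\log(Y/2X)$ have the same sign. The inequality is strict because $X/Y \to 0$ at the boundary. Apart from the asymptotics, we have used only the positivity of $\theta_\Phi$ and $\theta_\tau$, which is the null energy condition for the two sectors.

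The term $\Delta_\text{mix}$ is proportional to $\bar{\zeta}$ and arises from the mixing between glue and flavor. In the probe limit $x \to 0$ the metric and the dilaton do not depend on $\tau_0$, and $k_\tau/k \to 0$. Then $\bar{\zeta} = 0$ and $\Delta = \Delta_+ > 0$. By~\eqref{eq:regge}, in the probe limit \emph{all but finitely many states of both towers have a negative D-term}, for any potentials that meet the conditions of Section~\ref{subsec:background}.

In the same limit $\zeta$ obeys $(e^{3A}\theta\zeta')' = -te^{3A}\theta\zeta$. The normalizable solutions of this equation are the scalar glueballs, and those of the equation for $h$ are the tensor glueballs. We show in Appendix~\ref{app:sumrule} that $\Delta$ is the trace of the difference of the two Green's operators, so that
\begin{equation}
    \label{eq:sumrule}
    \lim_{m\to\infty}\frac{\D_0(0)}{m^2} = -\frac{4}{3}\sum_{i=1}^\infty\left(\frac{1}{m^2_{0^{++},i}} - \frac{1}{m^2_{2^{++},i}}\right) < 0 \qquad \text{(probe limit)} \ ,
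\end{equation}
with both spectra in increasing order. The slope is then independent of the quark mass and of the flavor potentials. Keeping only the lightest scalar, of mass $m_\sigma$, gives $-4m^2/3m_\sigma^2$, which is the pole term of dilaton effective theory in the chiral limit~\cite{Stegeman:2025tdl}. The positivity of the sum in~\eqref{eq:sumrule} is also a statement about the glue sector alone. It constrains the spectrum of every Einstein--dilaton model with these UV and IR asymptotics.

\section{Conclusions and outlook}
\label{sec:conclusions}

We have determined the forward gravitational form factors of all non-singlet vector and axial-vector mesons of V-QCD analytically. We wrote the form factors as expectation values of kernels that do not depend on the state, and integrated the coupled scalar fluctuations with the help of the quark-mass dependence of the background. This gave the exact expressions~\eqref{eq:Dexact}--\eqref{eq:radius} in place of the numerical extrapolation of~\cite{Hippelainen:2026rho}. For high excitations the D-terms follow a Regge trajectory common to both towers, and $E(0)$ tends to $\frac{1}{3}$. In the probe limit we expressed the slope through glueball masses and derived its sign from the null energy condition.

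Several questions remain. First, at finite $x$ we have shown only that $\Delta > \Delta_\text{mix}$, and our argument does not fix the sign of the D-term of a given low-lying state. Evaluating~\eqref{eq:Dexact} and~\eqref{eq:Deltasplit} on the fitted background with $x = 2/3$ would settle both points for that model, and would test the extrapolated values of~\cite{Hippelainen:2026rho}.

Second, the propagators~\eqref{eq:firstorder} do not depend on the hadron and can be inserted in the pion vertices of~\cite{Hippelainen:2026pion}. It would be interesting to know whether the pseudoscalar tower has the same slope.

Third, our results concern the classical bulk theory, in which the mesons are stable. Finite widths and higher-derivative couplings could modify the trajectory, and we have not estimated their effect.

\appendix

\section{Scalar fluctuations}
\label{app:scalar}

\subsection{The tachyon equation}
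\label{subapp:tachyon}

Let $j = e^{3A}V_f\kappa\tau'/G = e^{4A}V_f\sqrt{\kappa}\,v$. The background tachyon equation $j' = e^{5A}G\pd_\tau V_f$ is equivalent to $\tau'\pd_\tau\log V_f = v^2j'/j$. Combining this with the logarithmic derivatives of $j$ and of $Gv = e^{-A}\sqrt{\kappa}\,\tau'$, we find
\begin{equation}
    \label{eq:jidentities}
    \frac{j'}{j} = G^2\left[A'\left(4 + \ell_V + \frac{\ell_\kappa}{2}\right) + \frac{v'}{v}\right] , \qquad G^2\frac{v'}{v} = \frac{\tau''}{\tau'} + A'\left(\frac{\ell_\kappa}{2} - 1\right) .
\end{equation}
With $vv' = G'/G^3$, the same relations give
\begin{equation}
    \label{eq:b2identity}
    \frac{b_2'}{b_1} = A'\left[\frac{1 + \ell_V + 2\ell_w}{G^2} + v^2\left(4 + \ell_V + \frac{\ell_\kappa}{2}\right)\right] .
\end{equation}

The full tachyon equation is $\pd_M(\sqrt{-g}\,V_f\kappa\,\pd^M\tau/\mathcal{G}) = \sqrt{-g}\,\mathcal{G}\,\pd_\tau V_f$, where $\mathcal{G}^2 = 1 + \kappa(\pd\tau)^2$. In the gauge~\eqref{eq:gauge}, the current on the left has the radial component $j[1 + 4\varsigma - \nu + (\ell_V + \ell_\kappa)\delta]$ and the boundary components $-j\pd^\mu W$. The right-hand side is $j'(1 + 4\varsigma + \nu) + e^{5A}G\chi\,\pd_\Phi\pd_\tau V_f$. The linearized equation is therefore
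\begin{equation}
    \left[4\varsigma - \nu + (\ell_V + \ell_\kappa)\delta\right]' - tW - \frac{2j'}{j}\nu = (\cdots)\,\delta \ ,
\end{equation}
where $(\cdots)$ stands for a function of the background. We insert~\eqref{eq:nu} and $tW = t\varsigma/A' + e^{-3A}p$, and multiply by $-G^2A'$,
\begin{equation}
    \begin{split}
        \varsigma'' &+ \left\{\frac{2j'}{j} - \frac{(G^2A')'}{G^2A'} + A'\theta - G^2A'\left[4 + \ell_V + \left(1 - \frac{v^2}{2}\right)\ell_\kappa\right]\right\}\varsigma' \\
        &+ \frac{G^2\beta}{\theta_\tau}\zeta' + tG^2\varsigma = (\cdots)\,\delta \ .
    \end{split}
\end{equation}
By~\eqref{eq:jidentities} and~\eqref{eq:NEC}, the curly bracket equals $j'/j + \tau''/\tau' - 2G'/G - 2A''/A'$. This is the logarithmic derivative of $k_\tau = xj\tau'/(6G^2A'^2)$, and multiplying by $k_\tau$ gives the second equation of~\eqref{eq:system}.

\subsection{The zero mode}
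\label{subapp:zeromode}

A variation of the background solves the linearized field equations and does not depend on $x^\mu$. For such a fluctuation the $(\mu z)$ equation is empty, so~\eqref{eq:momentumconstraint} must be checked separately. With $g_{zz} = N^2$, the background equations follow from
\begin{equation}
    \mathcal{L} = e^{4A}\left[\frac{12A'^2 - \frac{4}{3}\Phi'^2}{N} + NV_g - xV_f\sqrt{N^2 + \kappa\tau'^2}\right] .
\end{equation}
Let $\pi_A$, $\pi_\Phi$ and $\pi_\tau$ be the radial momenta. The equation for $A$ is $\pi_A' = 4\mathcal{L}$, and the on-shell variation of $\mathcal{L}$ is $(\pi_A\psi + \pi_\Phi\chi + \pi_\tau s)'$. The variation of $\pi_A/4$ minus $\pi_A\psi + \pi_\Phi\chi + \pi_\tau s$ is therefore constant. For $N = e^A(1+\phi)$, with $A$ the unperturbed warp factor, this combination equals $6e^{3A}\mathcal{C}$. It vanishes in the IR by~\eqref{eq:IRbackground}, so $\mathcal{C} = 0$ everywhere. The $(zz)$ equation then gives $p_* = 0$, and the tachyon equation gives the second equation of~\eqref{eq:system} at $t = 0$.

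That $\delta_*$ has no zeros follows from Jacobi's argument on conjugate points. The link between nodes and instabilities in V-QCD has been discussed in~\cite{Jarvinen:2015ofa}. The system~\eqref{eq:system} is the eigenvalue problem of the quadratic form
\begin{equation}
    \mathcal{Q} = \int \dd z\left(k_\Phi\zeta'^2 + k_\tau\varsigma'^2 - 2e^{3A}\beta\,\delta\,\zeta' + \mu\delta^2\right)
\end{equation}
with respect to the norm $\int \dd z\, e^{3A}(\theta_\Phi\zeta^2 + \theta_\tau\varsigma^2)$. Stability means that $\mathcal{Q} > 0$ for all non-zero normalizable profiles. On a solution with $t = 0$ the integrand of $\mathcal{Q}$ equals $(\zeta p + k_\tau\delta\,\varsigma')'$.

Suppose that $\delta_*(z_0) = 0$ for some $z_0 \geq 0$. Take $\zeta = \zeta_* - \zeta_*(z_0)$ and $\varsigma = \varsigma_* - \zeta_*(z_0)$ for $z > z_0$, and $\zeta = \varsigma = 0$ for $z < z_0$. This profile is continuous, carries no source, and is non-zero in the IR. It has $\mathcal{Q} = 0$, because the boundary terms vanish at $z_0$ and at infinity. This contradicts stability.

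\subsection{The kernel of \texorpdfstring{$D_1$}{D1}}
\label{subapp:d}

Let $\xi = \delta/A'$. From~\eqref{eq:NEC}, \eqref{eq:conjugate} and~\eqref{eq:gauge} we have
\begin{equation}
    \phi = \widetilde{\phi} + \xi' + \delta \ , \qquad W' + 3A'W = \phi + 2\varsigma \ , \qquad \eta' + 3A'\eta = -h \ .
\end{equation}
Thus $(\pd_z + 3A')(W + 2\eta - \xi) = \widetilde{\phi} + 2(\zeta - h)$, and IR regularity gives $W + 2\eta = U + \xi$. We insert this and the first form of~\eqref{eq:nu} in the left-hand side of~\eqref{eq:didentity}. The terms with $\xi'$ cancel, leaving
\begin{equation}
    \frac{\widetilde{\phi}}{G^2} - \nabla U + \left[\frac{1}{G^2} + \frac{v^2\ell_\kappa}{2} + \ell_V + 2\ell_w - \frac{b_2'}{A'b_1}\right]\delta \ .
\end{equation}
By~\eqref{eq:b2identity} the square bracket is $2v^2(\ell_w - 2)$, which proves~\eqref{eq:didentity}.

\section{Asymptotics of the kernels}
\label{app:asymptotics}

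Integrating by parts in~\eqref{eq:firstorder}, and using $\bar{\zeta} = \zeta_* + k_\tau\delta_*/k$ and $p_* = 0$, we can write
\begin{equation}
    \label{eq:Omega}
    \Omega = \int_z^\infty \dd z'\left(G^2k_\tau\delta_* + e^{3A}X\zeta_*'\right) - \frac{e^{3A}X}{k}k_\tau\delta_* \ , \qquad \zeta_*' = \frac{e^{3A}\beta\delta_* - k_\tau\delta_*'}{k} \ .
\end{equation}

In the UV we count powers of $z$ up to logarithms. There $k_\Phi \sim z^{-3}$, $k_\tau \sim z^{-1}$, $e^{3A}\beta = O(z^{-2})$ and $X \sim z$, while $\delta_*$ tends to a non-zero constant. Then~\eqref{eq:Omega} gives $\zeta_*' = O(z)$ and $\Omega = O(1)$. The integrals~\eqref{eq:firstorder} converge, and $\dot{h}$, $\dot{\zeta}$ and $\dot{\delta}$ are $O(z^2)$. The four dotted kernels are also $O(z^2)$, and all five functions in~\eqref{eq:kernellimits} are at most logarithmically singular.

In the IR, \eqref{eq:IRpotentials} and~\eqref{eq:IRbackground} imply that $e^{-2A}\kappa$ tends to a constant, that $G \sim z^{\tau_c - 1} \to \infty$, and that
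\begin{equation}
    \label{eq:IRcoefficients}
    \begin{gathered}
        \theta_\Phi = 1 + O(z^{-2}) \ , \qquad \ell_V = -3 + O(z^{-2}) \ , \qquad \ell_\kappa = 2 + O(z^{-4}) \ , \\
        \ell_w = 2 - \frac{R^2}{2z^2} + O(z^{-4}) \ , \qquad \frac{c_1}{b_1} = O(z^{2\tau_c - 2}) \ , \qquad \delta_* = \frac{2z^2}{\tau_cR^2} + O(1) \ .
    \end{gathered}
\end{equation}
The functions $\theta_\tau$, $\zeta_*$ and $\bar{\zeta}$ are suppressed by $e^{-\widetilde{a}_2\tau^2}$ and vanish faster than any power. From~\eqref{eq:b2identity}, \eqref{eq:jidentities} and~\eqref{eq:XY},
\begin{equation}
    \label{eq:IRrates}
    \frac{b_2'}{b_1} \simeq 2A' \ , \qquad \frac{k_\tau'}{k_\tau} \simeq 2A'G^2 \ , \qquad Y \simeq -\frac{2}{3A'} \ .
\end{equation}
Since $\nabla F = Fb_2'/b_1 + F'/G^2$, we obtain $\nabla Y \to -\frac{4}{3}$.

The integrand in~\eqref{eq:Omega} is $O(G^2k_\tau\delta_*)$, because $e^{3A}X/k = O(1/z)$ and $e^{3A}\beta = O(zG^2k_\tau)$. By~\eqref{eq:IRrates} we then have $\Omega = O(k_\tau\delta_*/z)$ and $\dot{\gamma}' = O(z^{-3})$. Hence $\gamma_\infty$ exists, and
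\begin{equation}
    \label{eq:deltadot}
    \dot{\delta} = \frac{2\gamma_\infty z^2}{\tau_cR^2} + O(1) \ .
\end{equation}
Up to terms that vanish faster than any power,
\begin{equation}
    \dot{\zeta}' - \dot{h}' = \frac{X}{\theta} - \frac{Y}{2} = \frac{e^{-3A(z)}}{\theta(z)}\int_z^\infty \dd z'\, e^{3A(z')}\left[\theta(z') - \theta(z)\right] = O(z^{-5}) \ ,
\end{equation}
so $\Delta$ exists as well.

We now turn to the kernels. By~\eqref{eq:nu}, \eqref{eq:IRcoefficients} and~\eqref{eq:deltadot},
\begin{equation}
    \dot{\nu} - \dot{\delta} = \frac{\dot{\varsigma}'}{G^2A'} + \left[\frac{\theta_\Phi - 1}{G^2} + v^2\left(\frac{\ell_\kappa}{2} - 1\right)\right]\dot{\delta} = O(G^{-2}) + O(z^{-2}) \ .
\end{equation}
It follows that
\begin{equation}
    \dot{f} = \dot{\zeta} - \dot{h} - (\dot{\nu} - \dot{\delta}) \to \Delta \ , \qquad \dot{r} = 2(\dot{\nu} - \dot{\delta}) + (2 + \ell_\kappa - 2\ell_w)\dot{\delta} = O(1) \ .
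\end{equation}
Also $\dot{g} = O(z^2)$, so $\nabla\dot{g}' = O(z^2)$. In $\dot{d}$, the first-order part of $\widetilde{\phi}$ is $O(z^{-2})$. Then~\eqref{eq:U} gives $3A'\dot{U} \to 2\Delta$ and $\dot{U}' \to 0$, so that $\nabla\dot{U} \to \frac{4}{3}\Delta$. Finally, $2v^2(\ell_w - 2)\dot{\delta} \to -2\gamma_\infty/\tau_c$. This establishes~\eqref{eq:kernellimits}.

\section{Expectation values in highly excited states}
\label{app:excited}

Define $y = \int_0^z \dd z'\, G$, $\Xi = \sqrt{b_1/G}$ and $\Psi = \Xi u$. The mode equation becomes~\cite{Arean:2013tja}
\begin{equation}
    \label{eq:schrodinger}
    -\Psi_{yy} + \mathcal{V}\Psi = m^2\Psi \ , \qquad \mathcal{V} = \frac{\Xi_{yy}}{\Xi} + \frac{4c_1}{b_1} \ , \qquad \av{F} = \int \dd y\, \Psi^2F \ ,
\end{equation}
where subscripts denote $y$-derivatives. In the UV, $\mathcal{V} \simeq 3/4y^2$ and $\Psi \sim y^{3/2}$. In the IR, $y \sim z^{\tau_c}$, and~\eqref{eq:IRrates} gives $\mathcal{V} \simeq G^2A'^2 \simeq 4\tau_c^2y^2/R^4$. There is thus a constant $C$, independent of the state, such that
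\begin{equation}
    \label{eq:Vbounds}
    \mathcal{V} \geq \frac{y^2}{C} - C \ , \qquad \mathcal{V}_y \leq C(1 + y) \ .
\end{equation}
Since $\av{\mathcal{V}} \leq m^2$, the first bound gives $\av{y^2} = O(m^2)$, and hence $\av{y} = O(m)$.

Fix $y_0 > 0$. Let $\vartheta(y)$ be smooth and non-decreasing, equal to $y$ for $y \leq 2y_0$ and constant at large $y$. Multiplying~\eqref{eq:schrodinger} by $2\vartheta\Psi_y + \vartheta_y\Psi$ and integrating gives the virial identity
\begin{equation}
    2\int \dd y\, \vartheta_y\Psi_y^2 = \av{\vartheta\,\mathcal{V}_y + \frac{1}{2}\vartheta_{yyy}} \ .
\end{equation}
By~\eqref{eq:Vbounds} the right-hand side is at most of order $m$. With Hardy's inequality,
\begin{equation}
    \label{eq:hardy}
    \int_0^{2y_0} \dd y\, \frac{\Psi^2}{y^2} \leq 4\int_0^{2y_0} \dd y\, \Psi_y^2 = O(m) \ .
\end{equation}
Next let $\varpi \geq 0$ be a smooth cutoff, equal to one for $y \leq y_0$ and to zero for $y \geq 2y_0$. Multiplying~\eqref{eq:schrodinger} by $\varpi\Psi$ and using~\eqref{eq:hardy}, we find
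\begin{equation}
    m^2\int_0^{y_0} \dd y\, \Psi^2 \leq \int \dd y\left[\varpi\left(\Psi_y^2 + \mathcal{V}\Psi^2\right) - \frac{1}{2}\varpi_{yy}\Psi^2\right] = O(m) \ .
\end{equation}
The weight of the interval $y < y_0$ is therefore $O(1/m)$. Combining this with~\eqref{eq:hardy} through H\"older's inequality gives $\int_0^{y_0} \dd y\, y^{-1/2}\Psi^2 = O(m^{-1/2})$.

For a function $F$ that is at most logarithmically singular at the boundary, the interval $y < y_0$ thus drops out of $\av{F}$ as $m \to \infty$. On the remaining interval, choosing $y_0$ large makes $|F - F(\infty)|$ uniformly small in the first case of~\eqref{eq:spreading}, and $|F|/y^2$ uniformly small in the second. Since $\av{1} = 1$ and $\av{y^2} = O(m^2)$, both statements follow.

\section{The glueball sum rule}
\label{app:sumrule}

In the probe limit the scalar and tensor propagators both satisfy $(\varrho F')' = -t\varrho F$, with the weights $\varrho_S = e^{3A}\theta$ and $\varrho_T = e^{3A}$. Let $I(z) = \int_0^z \dd z'/\varrho$. The corresponding Schr\"odinger operator has the potential $V = (\sqrt{\varrho})''/\sqrt{\varrho}$, and its inverse $\mathsf{G}$ has the kernel
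\begin{equation}
    \label{eq:green}
    \mathsf{G}(z,z') = \sqrt{\varrho(z)\varrho(z')}\; I\big(\min(z,z')\big) \ .
\end{equation}
The eigenvalues of $\mathsf{G}$ are the inverse squared glueball masses. Since $\varrho\dot{F}' = \int_z^\infty \dd z'\varrho$, an integration by parts gives
\begin{equation}
    \int_0^{z_0} \dd z\, \mathsf{G}(z,z) = \dot{F}(z_0) - I(z_0)\int_{z_0}^\infty \dd z\, \varrho \ .
\end{equation}
The last term is $O(z_0^{-2})$ for both weights, and therefore
\begin{equation}
    \label{eq:diagonal}
    \Delta = \int_0^\infty \dd z\left[\mathsf{G}_S(z,z) - \mathsf{G}_T(z,z)\right] .
\end{equation}

The squared glueball masses grow linearly with $i$~\cite{Gursoy:2007er}, so each $\mathsf{G}$ is a Hilbert--Schmidt operator with a divergent trace. The operator $z^{-1}\mathsf{G}$ is also Hilbert--Schmidt, because~\eqref{eq:green} gives $\int \dd z'\, \mathsf{G}(z,z')^2 = O(z^3)$ near the boundary, up to logarithms. The potentials differ by
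\begin{equation}
    V_S - V_T = \frac{(\sqrt{\theta})'' + 3A'(\sqrt{\theta})'}{\sqrt{\theta}} \ ,
\end{equation}
which is bounded by a multiple of $1 + z^{-2}$. It follows that $\mathsf{G}_S - \mathsf{G}_T = \mathsf{G}_S(V_T - V_S)\mathsf{G}_T$ is of trace class, and~\eqref{eq:diagonal} is its trace.

Finally, the operators $(1-\sigma)\mathsf{G}_T + \sigma\mathsf{G}_S$ with $0 \leq \sigma \leq 1$ are compact and strictly positive, so each has a complete set of eigenvectors with positive eigenvalues. By first-order perturbation theory, the $\sigma$-derivatives of the ordered eigenvalues are the diagonal elements of $\mathsf{G}_S - \mathsf{G}_T$ in this basis. Their sum equals $\Delta$, and the sum of their absolute values is bounded by the trace norm. Integrating over $\sigma$ term by term gives $\Delta = \sum_i(m^{-2}_{0^{++},i} - m^{-2}_{2^{++},i})$, and hence~\eqref{eq:sumrule}.

\begin{thebibliography}{99}

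\bibitem{Polyakov:2002yz}
M.~V.~Polyakov, \emph{Generalized parton distributions and strong forces inside nucleons and nuclei}, Phys. Lett. B \textbf{555} (2003) 57 [hep-ph/0210165].

\bibitem{Polyakov:2018zvc}
M.~V.~Polyakov and P.~Schweitzer, \emph{Forces inside hadrons: pressure, surface tension, mechanical radius, and all that}, Int. J. Mod. Phys. A \textbf{33} (2018) 1830025 [arXiv:1805.06596].

\bibitem{Freese:2026}
A.~Freese, \emph{Stress in static force fields and the sign of the D-term}, arXiv:2609.33151.

\bibitem{Polyakov:2019lbq}
M.~V.~Polyakov and B.-D.~Sun, \emph{Gravitational form factors of a spin one particle}, Phys. Rev. D \textbf{100} (2019) 036003 [arXiv:1903.02738].

\bibitem{Freese:2019bhb}
A.~Freese and I.~C.~Clo\"et, \emph{Gravitational form factors of light mesons}, Phys. Rev. C \textbf{100} (2019) 015201 [arXiv:1903.09222].

\bibitem{Sun:2020wfo}
B.-D.~Sun and Y.-B.~Dong, \emph{Gravitational form factors of $\rho$ meson with a light-cone constituent quark model}, Phys. Rev. D \textbf{101} (2020) 096008 [arXiv:2002.02648].

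\bibitem{Stegeman:2025tdl}
R.~Stegeman and R.~Zwicky, \emph{Gluon gravitational D-form factor: the $\sigma$-meson as a dilaton confronted with lattice data II}, JHEP \textbf{05} (2026) 159 [arXiv:2512.12315].

\bibitem{Abidin:2008ku}
Z.~Abidin and C.~E.~Carlson, \emph{Gravitational form factors of vector mesons in an AdS/QCD model}, Phys. Rev. D \textbf{77} (2008) 095007 [arXiv:0801.3839].

\bibitem{Hippelainen:2026rho}
A.~Hippel\"ainen, \emph{Gravitational form factors of $\rho$ and $a_1$ mesons in V-QCD}, arXiv:2611.17961.

\bibitem{Jarvinen:2011qe}
M.~J\"arvinen and E.~Kiritsis, \emph{Holographic models for QCD in the Veneziano limit}, JHEP \textbf{03} (2012) 002 [arXiv:1112.1261].

\bibitem{Hippelainen:2026pion}
A.~Hippel\"ainen, N.~Jokela and M.~J\"arvinen, \emph{Gravitational form factors of pions in V-QCD}, arXiv:2611.35855.

\bibitem{Hippelainen:2026izm}
A.~Hippel\"ainen, N.~Jokela and M.~J\"arvinen, \emph{Gravitational form factors of the proton in the improved holographic QCD model}, JHEP \textbf{11} (2026) 061 [arXiv:2601.14939].

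\bibitem{Mamo:2022eui}
K.~A.~Mamo and I.~Zahed, \emph{$J/\psi$ near threshold in holographic QCD: A and D gravitational form factors}, arXiv:2204.08857.

\bibitem{Fujita:2022jus}
M.~Fujita, Y.~Hatta, S.~Sugimoto and T.~Ueda, \emph{Nucleon D-term in holographic QCD}, arXiv:2206.06578.

\bibitem{Mamo:2026}
K.~A.~Mamo, \emph{Glueball gravitational form factors in dynamical holography}, arXiv:2610.08545.

\bibitem{Mai:2012cx}
M.~Mai and P.~Schweitzer, \emph{Radial excitations of Q-balls, and their D-term}, Phys. Rev. D \textbf{86} (2012) 096002 [arXiv:1206.2930].

\bibitem{Neubelt:2019sou}
M.~J.~Neubelt, A.~Sampino, J.~Hudson, K.~Tezgin and P.~Schweitzer, \emph{Energy momentum tensor and the D-term in the bag model}, Phys. Rev. D \textbf{101} (2020) 034013 [arXiv:1911.08906].

\bibitem{Amorim:2021gat}
A.~Amorim, M.~S.~Costa and M.~J\"arvinen, \emph{Regge theory in a holographic dual of QCD in the Veneziano limit}, JHEP \textbf{07} (2021) 065 [arXiv:2102.11296].

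\bibitem{Gursoy:2007er}
U.~G\"ursoy, E.~Kiritsis and F.~Nitti, \emph{Exploring improved holographic theories for QCD: Part II}, JHEP \textbf{02} (2008) 019 [arXiv:0707.1349].

\bibitem{Arean:2013tja}
D.~Are\'an, I.~Iatrakis, M.~J\"arvinen and E.~Kiritsis, \emph{The discontinuities of conformal transitions and mass spectra of V-QCD}, JHEP \textbf{11} (2013) 068 [arXiv:1309.2286].

\bibitem{Jarvinen:2015ofa}
M.~J\"arvinen, \emph{Massive holographic QCD in the Veneziano limit}, arXiv:1501.07272.

\end{thebibliography}

\end{document}
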